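# The coarse classification of big mapping class groups without tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mann and Rafi determined which big mapping class groups are coarsely bounded (CB), and which are CB generated, when the surface is tame. We solve both problems for all orientable surfaces without boundary. The answers involve Grothendieck groups of clopen sets of ends, and every countable abelian group occurs in this way. We also classify the CB generated big mapping class groups of finite asymptotic dimension. Each is quasi-isometric to some $\mathbb Z^d$, and every $d$ occurs.

## 1. Introduction

Let $\Sigma$ be a connected orientable surface of infinite type without boundary. Let $E$ be its end space and $G=\operatorname{Map}(\Sigma)$ its mapping class group. A subset of $G$ is *CB* if it is bounded in every compatible left-invariant metric. The group is *locally CB* if it has a CB identity neighbourhood, and *CB generated* if it has a CB generating set. CB generation is the condition under which $G$ has a canonical quasi-isometry type [Ro].

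### Previous results

* Mann and Rafi [MR, Theorems 1.4, 1.6, 1.7] decided local coarse boundedness for all $\Sigma$. They decided CB generation for *tame* $\Sigma$. When $\Sigma$ is tame or $E$ is countable, they showed that $G$ is CB exactly when the genus is $0$ or $\infty$ and $E$ is self-similar or telescoping.
* Jiménez Rolland and Morales [JM] studied surfaces with a unique maximal end without assuming tameness. They classified the CB groups in that class, and gave a non-tame example that is CB generated but not CB.
* Suppose $\Sigma$ is *stable* (every end has a stable neighbourhood) and $G$ is CB generated. Then $G$ is CB or has infinite asymptotic dimension, by Grant–Rafi–Verberne [GRV] and Kopreski–Shaji [KS]. Also, $G$ is hyperbolic or has infinite coarse rank, by Bar-Natan–Qing–Rafi [BQR] and Bar-Natan–Verberne [BV].

We make no tameness or stability assumption, and we allow any number of maximal ends.

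### Definitions

A *space* is a compact, metrizable, totally disconnected space with a closed subset of *nonplanar* points. Homeomorphisms must respect this subset. Homeomorphism *types* of spaces form a commutative monoid under disjoint union. Write $a\le b$ if $b=a+c$ for some $c$.

An *ideal* is a submonoid that is closed downwards. Sums and intersections of ideals are ideals. An ideal is *principal* if it has the form $\langle u\rangle=\{a: a\le ku\text{ for some }k\}$. The Grothendieck group $K_0(\mathcal I)$ of an ideal consists of differences of classes $[a]$, where $[a]=[b]$ if and only if $a+c=b+c$ for some $c\in\mathcal I$.

For $x\in E$, let $\mathcal I_x$ be the ideal of types $a$ such that every neighbourhood of $x$ contains a clopen set of type $a$ that misses $x$. An *anchored partition* is a clopen partition $E=A_1\sqcup\dots\sqcup A_n$ with points $x_i\in A_i$, the *anchors*, such that, writing $\mathcal I_i=\mathcal I_{x_i}$:

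* **(A1)** every clopen subset of $A_i$ that misses $x_i$ has type in $\mathcal I_i$;
* **(A2)** for $j\ne i$, no clopen neighbourhood of $x_i$ has type in $\mathcal I_j$.

An anchored partition exists whenever $G$ is locally CB (Lemma 2). Let $O_i$ be the union of $A_i$ and all clopen subsets of $E$ with type in $\mathcal I_i$. Put
$$\mathcal I_{ij}=\mathcal I_i\cap\mathcal I_j,\qquad \mathcal J_S=\sum_{i\in S,\ j\notin S}\mathcal I_{ij}\quad\text{for }S\subseteq\{1,\dots,n\}.$$
The *flux group* $\mathcal F$ is the abelian group generated by symbols $a_{ij}$, for $i\neq j$ and $a\in\mathcal I_{ij}$, subject to the following relations whenever their terms are defined:
$$(a+b)_{ij}=a_{ij}+b_{ij},\qquad a_{ij}+a_{ji}=0,\qquad a_{ij}+a_{jk}+a_{ki}=0 .$$

### Results

CB generated Polish groups are locally CB. So the next theorem, together with [MR, Theorem 1.4], decides CB generation for every $\Sigma$.

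**Theorem A.** *Suppose $G$ is locally CB, and fix any anchored partition. Then $G$ is CB generated if and only if the following hold.*

* **(a)** *Every ideal $\mathcal J_S$ is principal.*
* **(b)** *The flux group $\mathcal F$ is finitely generated.*
* **(c)** *For each planar anchor $x_i$, the ideal $\mathcal I_i$ is principal and $K_0(\mathcal I_i)$ is finitely generated, unless $\Sigma$ has genus zero and $|E\setminus O_i|\le1$.*

Conditions (a) and (b) replace "not of limit type" and "finite rank" in [MR]. Condition (c) is an additional obstruction, which comes from compactly supported mapping classes.

Call a nonempty space $X$ *idempotent* if $X\sqcup X\cong X$, and put $K(X)=K_0(\langle X\rangle)$. Take the surface with two boundary circles, end space $X$, and genus $0$ or $\infty$. Glue copies of it in a bi-infinite chain, and call the result $\Sigma_X$. Recall that a space is *self-similar* if, in every finite clopen partition, some part contains a clopen copy of the whole space.

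**Theorem B.**

1. *$G$ is CB if and only if either $\Sigma$ has genus $0$ or $\infty$ and $E$ is self-similar, or $\Sigma\cong\Sigma_X$ with $X$ idempotent and $K(X)$ finite.*
2. *$G$ is CB generated and has finite asymptotic dimension if and only if either $G$ is CB, or $\Sigma\cong\Sigma_X$ with $X$ idempotent and $K(X)$ finitely generated. In the latter case $G$ is quasi-isometric to $\mathbb Z^d$, where $d$ is the rank of $K(X)$.*

**Theorem C.** *Every countable abelian group is isomorphic to $K(X)$ for some idempotent space $X$ with no nonplanar points.*

**Corollary D.**

1. *For every $d\ge0$, some big mapping class group is quasi-isometric to $\mathbb Z^d$.*
2. *Some surface with CB mapping class group is neither self-similar nor telescoping.*
3. *Some surface with a unique maximal end has a mapping class group that is locally CB but not CB generated.*

By (1), both dichotomies for stable surfaces quoted above fail in general. Part (3) shows that [JM, Theorem 1.5], which asserts that no such surface exists, needs the extra hypothesis (c). Section 6 identifies the step that fails.

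### Method

We start from the key idea of [JM, §6]: an uncontrolled part of the surface can be exchanged, in one piece, with a copy of itself near a maximal end. It therefore never has to be cut into stable neighbourhoods. We apply this at every anchor and then compute the obstructions that remain. Other borrowed ideas are credited where they appear.

We use the following results on big mapping class groups. A subsurface is *nondisplaceable* if it meets each of its images under homeomorphisms of $\Sigma$.

* **(F1)** If $G$ is locally CB, then $E$ has a finite clopen partition in which every part is homeomorphic to a clopen subset of a self-similar part [MR, Theorem 1.4].
* **(F2)** If the genus is $0$ or $\infty$ and $E$ is self-similar, then $G$ is CB [MR, Proposition 3.1].
* **(F3)** If $\Sigma$ has a compact nondisplaceable subsurface, then $G$ is not CB [MR, Theorem 1.9]. If in addition $G$ is CB generated, it has infinite asymptotic dimension [KS, Theorem 1.2].

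## 2. Preliminaries

### Coarse boundedness

The pointwise stabilizers of compact subsurfaces form a basis of open subgroups of $G$. By Rosendal's criterion [Ro, Proposition 2.15], a set is CB if and only if, for every identity neighbourhood $V$, it lies in $(FV)^k$ for some finite $F$ and some $k$.

Say that a group is *finitely generated over* a subgroup $V$ if it is generated by $V$ and a finite set. By the criterion and [Ro, Theorem 2.40], $G$ is CB generated if and only if it is locally CB and finitely generated over every open subgroup.

### Ends

The first lemma is the usual absorption trick; compare [MR, Lemma 4.18].

**Lemma 1.** *If $U$ is a clopen neighbourhood of $x$ and $B$ has type in $\mathcal I_x$, then $U\sqcup B\cong U$ by a homeomorphism fixing $x$.*

*Proof.* Choose disjoint clopen copies of $B$ in $U\setminus\{x\}$ converging to $x$, and shift them. ∎

So under (A1), every clopen neighbourhood of $x_i$ in $A_i$ is homeomorphic to $A_i$, fixing $x_i$.

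**Lemma 2.** *If $G$ is locally CB, then $E$ has an anchored partition.*

*Proof.* Let $A$ be a self-similar part of the partition in (F1). By compactness, there is $x\in A$ such that every neighbourhood $U$ of $x$ admits a clopen embedding $h:A\to U$.

Let $B\subset A$ be clopen with $x\notin B$. If $x\in h(B)$, then $h(x)\neq x$. In that case $h(U')$ misses $x$ for a small neighbourhood $U'$ of $x$, and $h(U')$ contains a copy of $A$. In either case $U\setminus\{x\}$ contains a clopen copy of $B$. So $(A,x)$ satisfies (A1).

Any other part $P$ is homeomorphic to a clopen subset $B$ of such an $A$. If $x\in B$, then $P$ satisfies (A1) at the corresponding point. Otherwise, merge $P$ into $A$. Thus partitions satisfying (A1) exist.

Take one with the fewest parts. If (A2) failed for $i,j$, then $A_i$ would have type in $\mathcal I_j$ and could be merged into $A_j$. ∎

Fix an anchored partition. The set $O_i$ is open and contains no anchor other than $x_i$. By compactness, every clopen subset of $E$ contained in $O_i\setminus\{x_i\}$ has type in $\mathcal I_i$. If $x_i$ is planar, so is every end in $O_i$.

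Call $x_i$ *solitary* if none of its clopen neighbourhoods has type in $\mathcal I_i$. The solitary anchors are exactly the ends having no neighbourhood with type in any $\mathcal I_j$, so $G$ permutes them. If $x_i$ is not solitary, then $O_i$ is $G$-invariant.

Hence $G$ permutes the sets $O_i$, and also the closed sets
$$Z_i=E\setminus\bigcup_{j\ne i}O_j,\qquad x_i\in Z_i\subseteq A_i .$$
Let $G_0$ be the finite-index subgroup fixing every solitary anchor. It preserves each $O_i$ and each $Z_i$.

### Pieces and pushes

For a subsurface $S$, let $\operatorname{Map}(S)\le G$ be the group of classes supported in $S$. A *piece* is a connected subsurface, closed as a subset, whose boundary is one circle.

Write $\Sigma=L\cup\Sigma_1\cup\dots\cup\Sigma_n$, where $L$ is compact and connected with $n$ boundary circles, and $\Sigma_i$ is a complementary piece with end set $A_i$. Choose $\Sigma_i$ planar if $x_i$ is planar, and choose $L$ planar if $\Sigma$ has infinite genus. Put
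$$H_i=\operatorname{Map}(\Sigma_i),\qquad H=H_1\cdots H_n .$$
Then $H$ is an open subgroup contained in $G_0$.

A piece in the interior of $\Sigma_i$ is *small* if $x_i$ is not one of its ends. A *tether* for it is an embedded arc joining its boundary to a fixed base point on $\partial\Sigma_i$, and otherwise disjoint from the piece and from $\partial\Sigma_i$.

Lemma 1 and the classification of surfaces [Ri] give the following change of coordinates principle.

**(CC)** Let $U\subseteq\Sigma_i$ be a piece having $x_i$ as an end. Then $U$ contains small copies of every small piece of $\Sigma_i$. Every orientation-preserving homeomorphism between small pieces in the interior of $U$ extends to one supported in $U$. The group $H_i$ is transitive on tethered small pieces of a given homeomorphism type, and it induces every homeomorphism of $A_i$.

Indeed, removing a small piece from $U$ changes neither its genus nor the type of its end space.

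Let $\Sigma/B$ denote $\Sigma$ with the piece $B$ replaced by a disc. For disjoint pieces $B_1,\dots,B_k$, let $\operatorname{Push}(B_1,\dots,B_k)$ consist of the classes of homeomorphisms that are the identity on the $B_l$ and become isotopic to the identity when all the $B_l$ are replaced by discs. By the Birman exact sequence [FM, §4.2], this group is generated by the twists about the curves $\partial B_l$ and by pushes of one $B_l$ at a time along loops.

### Matrices and flux

Let $\mathcal N=\bigoplus_{i\ne j}\mathcal I_{ij}$, a monoid of matrices indexed by ordered pairs. We also write $a_{ij}$ for the matrix whose only nonzero entry is $a$, in position $(i,j)$.

For $f\in G_0$, let $m(f)$ be the matrix whose $(i,j)$ entry is the type of $A_i\cap f^{-1}A_j$. This set lies in $O_i\cap O_j$, so $m(f)\in\mathcal N$. Let $\phi(f)$ be the image of $m(f)$ in $\mathcal F$. This generalizes the integer-valued flux maps of [MR].

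**Lemma 3.**

1. *For $m,m'\in\mathcal N$ there are $f,f'\in G_0$ with $m(f)=m$, $m(f')=m'$ and $m(ff')=m+m'$.*
2. *If $m(f)=m(f')$, then $f'$ acts on $E$ as some element of $HfH$ does.*
3. *The map $\phi:G_0\to\mathcal F$ is a surjective homomorphism that vanishes on $H$.*

*Proof.* (1) To realize $a_{ij}$, choose disjoint clopen sets $B_k$ of type $a$, for $k\in\mathbb Z$, that miss the anchors. Take them in $A_i$ and converging to $x_i$ for $k\le0$, and in $A_j$ and converging to $x_j$ for $k>0$. Shift $B_k$ to $B_{k+1}$ and fix all other ends. This homeomorphism of $E$ is induced by an element of $G_0$. Finitely many such families can be chosen mutually disjoint, and then the matrices add.

(2) The set $A_i\cap f^{-1}A_i$ contains $x_i$, so it is homeomorphic to $A_i$. The same holds for $f'$. Hence some $h\in H$ maps $A_i\cap f^{-1}A_j$ onto $A_i\cap f'^{-1}A_j$ for all $i,j$. Then $f'hf^{-1}$ preserves every $A_j$, and so acts on $E$ as an element of $H$.

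(3) Let $a$ be the type of $A_i\cap g^{-1}A_j\cap(fg)^{-1}A_k$, with $i,j,k$ not all equal. Then $a\in\mathcal I_i\cap\mathcal I_j\cap\mathcal I_k$. With the convention $a_{ii}=0$, this set contributes $a_{ij}$ to $\phi(g)$, $a_{jk}$ to $\phi(f)$, and $a_{ik}=a_{ij}+a_{jk}$ to $\phi(fg)$. So $\phi$ is a homomorphism. It clearly vanishes on $H$, and it is onto by (1). ∎

## 3. Necessity in Theorem A

Suppose $G$ is CB generated. Let $V=\bigcap_r r^{-1}Hr$, where $r$ runs over a right transversal of $G_0$. Then $G$ is finitely generated over $V$. The Schreier generators of $G_0$ arising from $V$ lie in $H$. Hence
$$G_0=\langle H,F\rangle\quad\text{for some finite set }F=F^{-1}.$$

**Condition (b)** follows from Lemma 3(3).

**Condition (a).** Put $A_S=\bigcup_{i\in S}A_i$. For $f\in G_0$, the set $A_S\mathbin\triangle f^{-1}A_S$ has type in $\mathcal J_S$. Let $\mathcal J'\subseteq\mathcal J_S$ be the principal ideal generated by these types for $f\in F$. The elements $f$ for which this type lies in $\mathcal J'$ form a subgroup containing $H$ and $F$, so they make up all of $G_0$. By Lemma 3(1), $\mathcal J'=\mathcal J_S$.

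**Condition (c).** Let $x_i$ be planar, and suppose that the genus is positive or $|E\setminus O_i|\ge2$. If $x_i$ is not solitary, then the type of $A_i$ generates $\mathcal I_i$ and absorbs all its elements, so $K_0(\mathcal I_i)=0$. We may therefore assume that $x_i$ is solitary, and hence fixed by $G_0$. We use an analogue of the mass flow homomorphism [Fa].

Fill in the open set $O_i$ of planar ends. This gives a surface $\bar\Sigma=\Sigma\cup O_i$, in which $\Delta=\Sigma_i\cup A_i$ is a closed disc. By our hypothesis, $\Lambda=H_1(\bar\Sigma;\mathbb Z)$ is a nonzero free abelian group. Representatives of elements of $G_0$, and isotopies between them, extend to $\bar\Sigma$.

For $z\in Z_i$, let $\gamma_z$ be a path in $\Delta$ from $x_i$ to $z$. For $f\in G_0$ define
$$c_f(z)=[f\gamma_z-\gamma_{f(z)}]\in\Lambda .$$
This does not depend on the chosen paths. It vanishes at $x_i$. It is locally constant, because nearby points of $Z_i$ are joined by a path in $\Delta\cap f^{-1}\Delta$. Moreover, $c_h=0$ for $h\in H$, and
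$$c_{fg}(z)=f_*c_g(z)+c_f(gz).\tag{1}$$

Let $B\subset\Sigma_i$ be a small piece. Every $\lambda\in\Lambda$ is represented by a loop in $\Sigma\setminus B$. Pushing $B$ along it, in the appropriate direction, gives an element $p$ with
$$c_p=\lambda\text{ on the ends of }B\text{ in }Z_i,\qquad c_p=0\text{ elsewhere}.\tag{2}$$

*The ideal $\mathcal I_i$ is principal.* Put $\mathcal J=\mathcal J_{\{i\}}$. Every clopen set contained in $O_i\setminus Z_i$ has type in $\mathcal J$. Choose a clopen set $W\subset A_i$ that misses $x_i$ and contains the supports of the $c_f$ for $f\in F$. By (1), every $c_g$ is supported in $G_0W$. By (2), $Z_i\setminus\{x_i\}\subseteq G_0W$. Compactness now gives $\mathcal I_i=\langle W\rangle+\mathcal J$, which is principal by (a).

*The group $K_0(\mathcal I_i)$ is finitely generated.* Define $\mathcal F\to K_0(\mathcal I_i)$ by sending $a_{ij}\mapsto[a]$ and $a_{ji}\mapsto-[a]$ for $j\neq i$, and all other generators to $0$. Its image is generated by the classes of elements of $\mathcal J$. By (b), it suffices to show that its cokernel $Q$ is finitely generated.

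For a clopen set $B\subseteq O_i\setminus\{x_i\}$, put $\mu(B\cap Z_i)=[B]\in Q$. This is well defined, because clopen sets in $O_i\setminus Z_i$ have class zero in $Q$. It is finitely additive and $G_0$-invariant. Put
$$I(f)=\sum_{\lambda\ne0}\lambda\otimes\mu\big(c_f^{-1}(\lambda)\big)\in\Lambda\otimes Q .$$
The sum is finite. By (1), $I(fg)=(f_*\otimes1)I(g)+I(f)$.

Choose a finitely generated $Q'\le Q$ with $I(F)\subseteq\Lambda\otimes Q'$. Then $I(G_0)\subseteq\Lambda\otimes Q'$. By (2), the values of $I$ generate $\Lambda\otimes Q$. So $\Lambda\otimes(Q/Q')=0$, and $Q=Q'$. ∎

## 4. Sufficiency in Theorem A

Assume (a), (b) and (c). Let $\Gamma\le G$ be an open subgroup. We adjoin finitely many elements to $\Gamma$, finitely many times, until $\Gamma=G$.

Call a subset of a commutative monoid *saturated* if it contains $0$ and, whenever it contains two of $a$, $b$, $a+b$, it contains the third.

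### Step 1. We may assume $H\le\Gamma$.

This step uses the exchange idea of [JM]. Fix $i$. Choose a piece $U$ in the interior of $\Sigma_i$, having $x_i$ as an end, with $\operatorname{Map}(U)\le\Gamma$. Then $\Sigma_i$ is the union of $U$, a pair of pants, and a small piece $P_0$.

Choose disjoint small copies $P_1,P_2$ of $P_0$ inside $U$. Write
$$\Sigma_i=R\cup P_0\cup P_1\cup P_2\cup U',$$
where $R$ is a five-holed sphere and $U'\subset U$ is a piece. Adjoin generators of $\operatorname{Map}(R)$. Also adjoin elements of $H_i$ that preserve $R$ and $U'$ and realize all permutations of $P_0,P_1,P_2$.

Let $f\in H_i$. After composing with one of these permutations, we may assume that $f(x_i)$ is an end of $U$. Choose a small copy $P'\subset U$ of $P_0$ so close to $x_i$ that $f(P')$ is also a small piece inside $U$. By (CC), there are $\gamma,\gamma'\in\Gamma\cap H_i$ with $\gamma(P_0)=P'$ and $\gamma'|_{P_0}=f\gamma|_{P_0}$. Replacing $f$ by $\gamma'^{-1}f\gamma$, we may assume that $f$ is the identity on $P_0$.

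The surface $\Sigma_i/P_0$ is $U$ with a collar attached. So, up to an element of $\operatorname{Map}(U)$, the class $f$ is a product of twists about $\partial P_0$ and pushes of $P_0$ within $\Sigma_i$.

By van Kampen's theorem, these are generated by $\operatorname{Map}(R)$ and by classes supported in regular neighbourhoods of sets $P_0\cup\alpha\cup Y$. Here $Y\in\{P_1,P_2,U'\}$, and $\alpha$ is a simple arc in $R$ from $P_0$ to $Y$. A permutation moves both $P_0$ and $Y$ into $U$. An element of $\operatorname{Map}(R)$ then moves the arc into $U$. So these classes are $\Gamma$-conjugate into $\operatorname{Map}(U)$, and $f\in\Gamma$.

### Step 2. We may assume $\Gamma$ induces every homeomorphism of $E$.

Let $T=m(\Gamma\cap G_0)\subseteq\mathcal N$. By Lemma 3(2), any element of $G_0$ with matrix in $T$ acts on $E$ as some element of $\Gamma$ does. By Lemma 3(1), $T$ is therefore saturated. After adjoining coset representatives of $G_0$, it suffices to arrange that $T=\mathcal N$.

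By (a), there are $u^{ij}=u^{ji}\in\mathcal I_{ij}$ such that $\sum_{i\in S,\,j\notin S}u^{ij}$ generates $\mathcal J_S$ for every $S$. For each $i\neq j$, adjoin an element $s$ with matrix $(u^{ij})_{ij}$.

*We claim that $a_{ij}+a_{ji}\in T$ for all $a\in\mathcal I_{ij}$.*

First let $a\le u^{ij}$. Take $h\in H$ that exchanges a copy of $a$ in $A_i\cap s^{-1}A_j$ with a copy in $A_i\cap s^{-1}A_i$, and fixes all other ends. Then $m(shs^{-1})=a_{ij}+a_{ji}$.

Next let $z\in O_i\cap O_j$. Form a graph on $\{1,\dots,n\}$ by joining $k$ and $l$ if some clopen neighbourhood of $z$ has type $\le u^{kl}$. If $i\in S$ and $j\notin S$, then a neighbourhood of $z$ has type in $\mathcal J_S$. A smaller one embeds in some $u^{kl}$ with $k\in S$ and $l\notin S$, so some edge leaves $S$. Hence there is a simple path $i=k_0,\dots,k_r=j$.

Let $a$ be the type of a clopen subset of a sufficiently small neighbourhood of $z$. Place a copy of $a$ in each $A_{k_t}\setminus\{x_{k_t}\}$. By the first case, $\Gamma$ induces the adjacent transpositions of these copies. So it induces all their permutations, and $a_{ij}+a_{ji}\in T$.

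Every element of $\mathcal I_{ij}$ is the type of a clopen set in $O_i\cap O_j$. By compactness it is a finite sum of types just considered. This proves the claim.

Composing two transpositions shows that $T$ also contains every matrix $a_{ij}+a_{jk}+a_{ki}$. Let $T_0\subseteq T$ be the submonoid generated by these two kinds of matrices. Declare $m\sim m'$ if $m+t=m'+t'$ for some $t,t'\in T_0$. The quotient $\mathcal N/{\sim}$ is a group, since a matrix plus its transpose lies in $T_0$. By the presentation of $\mathcal F$, this group is $\mathcal F$.

Using (b), adjoin finitely many elements so that $\phi(\Gamma\cap G_0)=\mathcal F$. Every matrix is now equivalent to one in $T$. Saturation gives $T=\mathcal N$.

### Step 3. We may assume $\operatorname{Push}(B)\le\Gamma$ for every small piece $B$.

Call a piece $B$ *good* if $\operatorname{Push}(B)\le\Gamma$. Call an index $j$ *regular* if $x_j$ is planar, $\mathcal I_j$ is principal, and $K_0(\mathcal I_j)$ is finitely generated.

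By (c), every index with a planar anchor is regular, except possibly when the genus is zero and, say, $|E\setminus O_1|\le1$. In that situation $n\le2$.

* If $n=1$, then $L$ is a disc, so $G=H$ and the proof is finished.
* If $n=2$, then $\mathcal I_2\subseteq\mathcal I_1$. Hence $\mathcal J_{\{1\}}=\mathcal I_2$ and $\mathcal F=K_0(\mathcal I_2)$, so the index $2$ is regular. We call this the *special case*.

**(i)** *If $j$ is regular, some finite subset of $\mathcal I_j$ lies in no proper saturated subset of $\mathcal I_j$.*

Take a generator $u$ of the ideal, and elements $a_1,\dots,a_r$ whose classes generate $K_0(\mathcal I_j)$. Any $a\in\mathcal I_j$ satisfies $a+b+c=b'+c$, where $b,b'$ are sums of the $a_l$ and $c\in\mathcal I_j$. We may enlarge $c$ to a multiple of $u$. So a saturated set containing $u,a_1,\dots,a_r$ contains $a$.

**(ii)** *If $j$ is regular or $x_j$ is nonplanar, then $\pi_1(\Sigma_j)$, based on the boundary, is generated by finitely many $H_j$-orbits.*

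If $x_j$ is nonplanar, the group is generated by nonseparating simple loops. Up to inversion these form one orbit.

If $j$ is regular, the group is generated by the boundary loop and the loops around tethered small pieces. By (CC), the orbit of such a loop depends only on the end type of the piece. A loop of type $a+b$ is a product of loops of types $a$ and $b$. So the types whose loops lie in a given $H_j$-invariant subgroup form a saturated set. Now apply (i).

**(iii)** *Any one small piece can be made good by adjoining finitely many elements. Outside the special case, the same holds for each $\Sigma_i$.*

Let $B\subseteq\Sigma_i$ be the piece. The group $\pi_1(\Sigma/B)$ is generated by loops in $\Sigma_i/B$, finitely many loops in $L$, and the groups $\pi_1(\Sigma_j)$ for $j\ne i$, attached along fixed paths in $\Sigma_i\cup L$. Pushes along loops of the first kind lie in $H$, as does the twist about $\partial B$.

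The elements of $\pi_1(\Sigma_j)$ whose pushes lie in $\Gamma$ form an $H_j$-invariant subgroup. By (ii), it suffices to adjoin finitely many pushes.

This covers everything except a small piece $B\subset\Sigma_2$ in the special case. There $\mathcal I_2\subseteq\mathcal I_1$, so by Lemma 1 some element of $G$ carries $B$ to a small piece in $\Sigma_1$. Adjoin that element, and make the image good.

**(iv)** *If $i$ is regular, all small pieces in $\Sigma_i$ can be made good by adjoining finitely many elements.*

By (CC), goodness of such a piece depends only on its end type. By (i) and (iii), it suffices to show that the good types form a saturated set.

Let a small piece $B$ be the union of a pair of pants and pieces $B_1,B_2$. Put $\mathcal P=\operatorname{Push}(B_1,B_2)$. Then
$$\operatorname{Push}(B)\le\mathcal P\le\langle\operatorname{Push}(B_1),\operatorname{Push}(B_2)\rangle .$$
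So $B$ is good if $B_1$ and $B_2$ are.

In $\Sigma/B_1$, the piece $B$ becomes $B_2$ with a collar. Hence $\mathcal P\subseteq\operatorname{Push}(B)\operatorname{Push}(B_1)$. By van Kampen's theorem, $\operatorname{Push}(B_2)\le\langle\mathcal P,\operatorname{Map}(B)\rangle$. So $B_2$ is good if $B$ and $B_1$ are.

**(v)** *The remaining indices.*

Suppose $i$ is not regular. Then either $x_i$ is nonplanar, or we are in the special case with $i=1$. In both cases $L$ is planar. Let $B\subset\Sigma_i$ be any small piece. Then $\pi_1(\Sigma/B)$ is generated by loops in $\Sigma_i/B$ and the groups $\pi_1(\Sigma_j)$ for $j\ne i$, attached along disjoint arcs in $L$. We treat each $j$ with finitely many elements that do not depend on $B$.

Suppose $x_j$ is planar, so that $j$ is regular. We must push $B$ around pieces $C$, along simple arcs, where $C$ is a small piece of $\Sigma_j$ or $C=\Sigma_j$. Up to twists about $\partial B$ and $\partial C$, pushing $B$ around $C$ is the same as pushing $C$ around $B$. So this push lies in $\Gamma$ when $C$ is good. Small pieces $C$ are good by (iv). Outside the special case, make $\Sigma_j$ good by (iii). In the special case $L$ is an annulus, so the push around $\Sigma_2$ lies in $H$.

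Suppose $x_j$ is nonplanar, so that $x_i$ is too. Fix a tethered one-holed torus $Y\subset\Sigma_j$. Let $W$ be a regular neighbourhood of the union of $\Sigma_i$, the arc in $L$, the tether, and $Y$. By the classification of surfaces, $W=s(\Sigma_i)$ for some $s\in G$. Adjoin $s$. Then $\operatorname{Map}(W)\le\Gamma$, so $\Gamma$ contains the pushes of $B$ along $\pi_1(Y)$. As in (ii), the $H_j$-translates of $\pi_1(Y)$ generate $\pi_1(\Sigma_j)$. This completes Step 3.

### Step 4. We may assume $\Gamma$ contains all compactly supported classes.

Obtain $L^+$ from $L$ by attaching, in each nonplanar $\Sigma_i$, a genus two surface with two boundary circles. Adjoin generators of $\operatorname{Map}(L^+)$.

Let $S_0\supseteq L^+$ be obtained from $L$ in the same way, using surfaces of larger genus. We claim that $\operatorname{Map}(S_0)\le\Gamma$. Enlarge one attached surface at a time, say the one in $\Sigma_i$. Take the Humphries generators of the enlarged surface ([FM, §4.4], [LP, §2]), with their chain of curves ending in the handles inside $\Sigma_i$. Each generator lies either in the previous surface or in $\Sigma_i$. The claim follows by induction.

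Any compactly supported class is supported in a large compact connected $S$, containing $L^+$ in its interior, whose complementary components are pieces. Let $B_1,\dots,B_k$ be the small ones. Choose $S_0\subset S$ as above, carrying all the genus of $S$. Replacing the $B_l$ by discs turns $S$ into $S_0$ with collars. Hence
$$\operatorname{Map}(S)\subseteq\operatorname{Map}(S_0)\operatorname{Push}(B_1,\dots,B_k)\subseteq\Gamma .$$

### Step 5. Conclusion.

Adjoin one handle shift between each pair of nonplanar anchors. Let $f\in G$. By Step 2, we may assume that $f$ preserves every $A_i$.

Choose a compact connected $S$, containing $L\cup f(L)$ in its interior, whose complementary components are noncompact pieces. Put
$$d_i(f)=\operatorname{genus}(S\cap f\Sigma_i)-\operatorname{genus}(S\cap\Sigma_i).$$
These are the usual genus fluxes; compare [APV]. They are independent of $S$ and additive in $f$. They sum to zero, and $d_i=0$ when $x_i$ is planar. After multiplying by handle shifts, we may therefore assume that all $d_i(f)=0$.

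Now $S\cap\Sigma_i$ and $S\cap f\Sigma_i$ have the same genus and contain the same components of $\partial S$. So some $k\in\operatorname{Map}(S)$ agrees with $f$ on $L$. Then $f\in kH\subseteq\Gamma$.

Thus $G$ is finitely generated over every open subgroup, which proves Theorem A. ∎

## 5. Proof of Theorem B

When there are two anchors, call a curve *axial* if it separates them. Our use of these curves follows Schaffer-Cohen's treatment of translatable surfaces [SC].

**Proposition 4.** *Let $X$ be idempotent. Then $G=\operatorname{Map}(\Sigma_X)$ has an open normal subgroup $N$, which is CB in $G$, such that $G/N$ contains $K(X)$ with index at most two.*

*Proof.* Let $e$ be the type of $X$, let $t$ be the translation of the chain, and let $c$ be a gluing curve. Let $x_1,x_2$ be the repelling and attracting ends of $t$. The curve $c$ gives a partition $E=A_1\sqcup A_2$ satisfying (A1), with $\mathcal I_1=\mathcal I_2=\langle e\rangle$.

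Suppose (A2) fails. Then the common type of $A_1$ and $A_2$ lies in $\langle e\rangle$ and absorbs all of that ideal. So $K(X)=0$, and $E\cong A_1$ is self-similar. By (F2) we can take $N=G$.

Otherwise the partition is anchored, both anchors are solitary, and $\mathcal F=K(X)$. The group $H$ is the stabilizer of $c$ in $G_0$. Powers of $t$ conjugate each of $H_1$ and $H_2$ into any given identity neighbourhood, so $H$ is CB.

Let $N=\ker\phi$ and $f\in N$. For large $k$, the curve $t^kc$ lies on the $x_2$-side of both $c$ and $fc$. Let $b$ be the end type of the region between $fc$ and $t^kc$. Then
$$[b]=k[e]-\phi(f)=0 .$$
So $b+w=w$ for some $w\in\langle e\rangle$. Since $w\le e$, we get $b+e=e$.

Put $\beta=t^{k+1}c$. The regions from $c$ to $\beta$ and from $fc$ to $\beta$ both have end type $e$. They are therefore homeomorphic to the region from $c$ to $tc$. By the classification of surfaces, $\beta=htc$ and $f^{-1}\beta=h'tc$ for some $h,h'\in H$. So $t^{-1}h^{-1}fh't\in H$, and
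$$N\subseteq HtHt^{-1}H .$$

Thus $N$ is CB. It also follows that $N$ is generated by the $G_0$-stabilizers of axial curves, which are all conjugate to $H$ in $G_0$ by Lemma 1. So $N$ is normal in $G$. Finally, $G_0/N\cong K(X)$ by Lemma 3(3). ∎

Suppose $K(X)$ is finitely generated. The preimage of a finite generating set of $G/N$ containing the identity is a CB generating set of $G$. With these generators, $G\to G/N$ is a quasi-isometry. Together with (F2), this proves the "if" directions of Theorem B and its last assertion.

The converses follow from this, (F3), and the next proposition.

**Proposition 5.** *Suppose $G$ is CB generated and $\Sigma$ has no compact nondisplaceable subsurface. Then the genus is $0$ or $\infty$, and one of the following holds:*

* *$E$ is self-similar;*
* *$\Sigma\cong\Sigma_X$ with $X$ idempotent and $K(X)$ finitely generated;*
* *$\mathbb Z^d$ embeds quasi-isometrically in $G$ for every $d$.*

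*Proof.* If the genus were finite and positive, a subsurface carrying all of it would be nondisplaceable. Fix an anchored partition. If $n=1$, then $E$ is self-similar by Lemma 1.

Suppose $n\ge3$ and $fL\cap L=\emptyset$, say $fL\subset\Sigma_k$. The connected set $\Sigma\setminus\Sigma_k$ then lies in a single $f\Sigma_l$. The ends of the former meet at least two of the sets $Z_i$, while those of the latter meet only one. So $L$ is nondisplaceable, a contradiction. We may thus assume $n=2$.

Suppose $|Z_1|\ge2$. Then $\mathcal I_1\ne\mathcal I_2$, so $G=G_0$. Take a pair of pants $P$ with complementary pieces $B_0=\Sigma_2$, $B_1$, $B_2$, where both $B_1$ and $B_2$ have ends in $Z_1$. Choose $f$ with $fP\cap P=\emptyset$, say $fP\subset B_k$ and $P\subset fB_l$.

The two pieces other than $B_k$ lie in $fB_l$, whose ends meet only one of $Z_1,Z_2$. This forces $k=0$, and symmetrically $l=0$. But then $fB_0$ has ends in $Z_1$, contradicting the invariance of $Z_1$.

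Hence $Z_1=\{x_1\}$, and likewise $Z_2=\{x_2\}$. It follows that $\mathcal I_1=\mathcal I_2=:\mathcal I$, and both anchors are solitary by (A2). By Theorem A, $\mathcal I=\langle u\rangle$ for some $u$, and $K_0(\mathcal I)=\mathcal F$ is finitely generated.

If exactly one anchor were planar, take a genus one subsurface bounded by two axial curves, with a planar piece on that anchor's side. It is nondisplaceable: of two disjoint such subsurfaces, one would lie on the planar side of the other. So the anchors are both planar or both nonplanar. There are three cases.

*Case 1: the anchors are nonplanar and all other ends are planar.* Let $W$ be $H_1(\Sigma;\mathbb Q)$ modulo the span of the separating curves. For an axial curve $\alpha$, let $W_i(\alpha)\le W$ be the image of the homology of its $x_i$-side. Put
$$\delta(\alpha,\beta)=\sum_{i=1}^2\dim\frac{W_i(\alpha)+W_i(\beta)}{W_i(\alpha)\cap W_i(\beta)} .$$
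This is finite, because the region between two disjoint axial curves has finite genus.

*Case 2: Case 1 fails, and $(k+1)u\not\le ku$ for all $k$.* Tarski's theorem [Wa, Theorem 9.1] says that this condition gives an additive map $\mu:\mathcal I\to[0,\infty]$ with $\mu(u)=1$. It is finite because $\mathcal I=\langle u\rangle$. Let $\delta(\alpha,\beta)$ be the value of $\mu$ on the set of ends lying on the $x_1$-side of exactly one of $\alpha,\beta$.

In both cases $\delta$ is a $G$-invariant pseudometric on axial curves, and we argue as in [GRV]. For $c=\partial\Sigma_1$, the function $f\mapsto\delta(c,fc)$ is subadditive and vanishes on $H$. It is therefore bounded on CB sets, and so at most a constant times word length.

Take $d$ disjoint proper strips from $x_1$ to $x_2$, each crossing $c$ once. Along each strip, insert a bi-infinite sequence of handles (Case 1) or of pieces with end type $u$ and genus $0$ or $\infty$ (Case 2). This does not change the homeomorphism type of $\Sigma$, since such sequences already converge to both anchors.

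The shifts $s_1,\dots,s_d$ along these strips commute, and
$$\delta(c,\,s_1^{v_1}\cdots s_d^{v_d}c)\ge|v_1|+\dots+|v_d| .$$
So $\mathbb Z^d$ embeds quasi-isometrically.

*Case 3: Case 1 fails, and $(k+1)u\le ku$ for some $k$.* Here $u\ne0$, since $\Sigma$ has infinite type. The element $v=ku$ satisfies $v=2v+w$ for some $w$. Then $e=v+w$ satisfies $2e=e$ and $\langle e\rangle=\mathcal I$.

Every $a\in\mathcal I$ satisfies $a\le e$. So any clopen subset of $A_i$ missing $x_i$ can be enlarged to one of type $e$, by adding a clopen set arbitrarily near $x_i$. Inductively, $A_i\setminus\{x_i\}$ is a disjoint union of clopen sets of type $e$ converging to $x_i$.

Let $X$ have type $e$. Since Case 1 fails, $\Sigma$ has infinite genus exactly when $X$ has nonplanar points. Hence $\Sigma\cong\Sigma_X$, and $K(X)=K_0(\mathcal I)$ is finitely generated. ∎

## 6. Proofs of Theorem C and Corollary D

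Ketonen [Ke] proved that every countable commutative semigroup embeds in the monoid of types. We need to control the whole Grothendieck group, so we give a direct construction. It uses Dobbertin's monoid-valued measures and Vaught's back-and-forth argument; see [Do].

### A semigroup

Let $\mathbb A$ be a countable abelian group. Fix an additive surjection $\lambda:\mathbb Z[t]\to\mathbb A$. Let $R$ be the countable semigroup of functions $f:\mathbb N\to\mathbb N=\{0,1,\dots\}$ such that
$$f(k)=q\cdot k!+p(k)\quad\text{for all large }k,$$
for some $q\in\mathbb Q_{>0}$ and $p\in\mathbb Z[t]$. The pair $(q,p)$ is determined by $f$. Put $\lambda(f)=\lambda(p)$. Let $\bar R=R\cup\{\infty\}$, where $\infty$ is the constant function, and set $\infty-h=\infty$ for $h\in R$.

**(†)** Given $\alpha\in\mathbb A$ and finitely many $f\in\bar R$, there is $h\in R$ with $\lambda(h)=\alpha$ and all $f-h\in\bar R$. If all the $f$ are positive at a given $k_0$, we may also require $h(k_0)=1$.

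To see this, choose $p\in\lambda^{-1}(\alpha)$, take $q$ small, and adjust finitely many values.

Define the countable semigroup
$$M=\{(f_1,f_2,\alpha)\in\bar R\times\bar R\times\mathbb A:\ \lambda(f_r)=\alpha\text{ whenever }f_r\ne\infty\}.$$

**Lemma 6.** *If $a_1+\dots+a_s=b_1+b_2$ in $M$, there is an $s\times2$ matrix over $M$ with row sums $a_i$ and column sums $b_j$.*

*Proof.* By induction it suffices to treat $s=2$. Choose $\alpha_{ij}\in\mathbb A$ with the required sums. Then treat the first two coordinates separately. In each we have $f+f'=g+g'$ in $\bar R$. We need $h_{ij}\in\bar R$ with these row and column sums, and with $\lambda(h_{ij})=\alpha_{ij}$ whenever $h_{ij}$ is finite.

Suppose the total is finite. Choose positive rationals $q_{ij}$ with the required sums. Choose $p_{11}\in\lambda^{-1}(\alpha_{11})$. The sums determine the other $p_{ij}$, and they satisfy $\lambda(p_{ij})=\alpha_{ij}$. Put $h_{ij}(k)=q_{ij}k!+p_{ij}(k)$ for large $k$. For each remaining $k$, use any matrix over $\mathbb N$ with the required sums.

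Suppose the total is infinite, say $f'=g'=\infty$. Choose $h_{11}$ by (†) for $\alpha_{11}$, $f$ and $g$. Put $h_{12}=f-h_{11}$, $h_{21}=g-h_{11}$ and $h_{22}=\infty$. ∎

### A measured space

Let $\varepsilon=(\infty,\infty,0)\in M$. There is a space $C$ and an additive map $\nu$ from its nonempty clopen sets to $M$, with $\nu(C)=\varepsilon$, that has the following property.

**(V)** If $\nu(U)=b_1+b_2$, then $U=U_1\sqcup U_2$ with $\nu(U_j)=b_j$.

To construct it, build successively finer finite partitions labelled by $M$, starting with one part labelled $\varepsilon$. A requirement of the form (V), for a union $U$ of current parts, is met by splitting those parts according to Lemma 6. Only countably many requirements arise, so all can be met in turn. Let $C$ be the inverse limit.

By (V) and a back-and-forth argument, whenever $\nu(U)=\nu(U')$ there is a $\nu$-preserving homeomorphism $h_{U,U'}:U\to U'$. Fix one for each such pair.

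Write $\nu(U)=(f_1^U,f_2^U,\alpha^U)$. For $r\in\{1,2\}$ and $k\in\mathbb N$, let $C_{r,k}$ be the closed set of points all of whose clopen neighbourhoods $U$ have $f_r^U(k)>0$. Then
$$f_r^U(k)=|U\cap C_{r,k}|\in\mathbb N\cup\{\infty\}.\tag{3}$$
Indeed, by compactness the left side is positive exactly when $U$ meets $C_{r,k}$. Separating points gives "$\ge$". If the left side is at least $s$, then (†) and (V) split $U$ into $s$ parts on which it is positive. This gives "$\le$".

**Lemma 7.** *If a homeomorphism $U\to U'$ between nonempty clopen subsets of $C$ respects every $C_{r,k}$, then $\alpha^U=\alpha^{U'}$.*

*Proof.* For $f(k)=k!$ we have $\varepsilon=(f,\infty,0)+(\infty,f,0)$. Split $C$ accordingly. By additivity we may assume that $U$ lies in one of the two parts, so that some $f_r^U$ is finite. By (3), $f_r^U=f_r^{U'}$. Applying $\lambda$ gives the claim. ∎

### Making the marked sets topological

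We mark the sets $C_{r,k}$ using distinguishable decorations, in the spirit of [JM, §7]. Enumerate these sets as $C_1,C_2,\dots$. By (3), every nonempty clopen set meets $C_j$ for infinitely many $j$. Choose countable dense sets $Q_j\subseteq C_j$ that are invariant under all the partial maps $h_{U,U'}^{\pm1}$.

Let $D_j$ be the wedge of a Cantor set and the ordinal space $\omega^j+1$, joined at the top point $d_j$ of the latter. Say that a point of a space has *colour $j$* if it has a pointed clopen neighbourhood homeomorphic to $(D_j,d_j)$.

In $D_j$, the point $d_j$ is the only point of the perfect kernel that is a limit of isolated points. It has Cantor–Bendixson rank $j$ in the closure of the isolated points. So $d_j$ is the only coloured point of $D_j$, and its only colour is $j$.

Define
$$X=C\ \sqcup\bigsqcup_{j\ge1,\ q\in Q_j,\ l\in\mathbb N}D_{j,q,l},$$
where each *block* $D_{j,q,l}$ is a copy of $D_j$. Let $\rho:X\to C$ fix $C$ and send $D_{j,q,l}$ to $q$. Give $X$ the topology generated by the clopen subsets of blocks, the complements of blocks, and the sets $\rho^{-1}U$ for clopen $U\subseteq C$.

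A basic neighbourhood of a point of $C$ is a set $\rho^{-1}U$ with finitely many blocks removed. It follows that $X$ is compact, Hausdorff, second countable and zero-dimensional. Declare all its points planar.

Each $h=h_{U,U'}$ lifts to a homeomorphism $\rho^{-1}U\to\rho^{-1}U'$ that sends $D_{j,q,l}$ to $D_{j,h(q),l}$. Since $\varepsilon+\varepsilon=\varepsilon$, the space $X$ is idempotent. In particular, every element of $\langle X\rangle$ is the type of a clopen subset of $X$.

The set $C$ consists exactly of the points all of whose neighbourhoods contain infinitely many colours. So no point of $C$ is coloured, and $C_j$ is the set of accumulation points of the points of colour $j$. Thus every homeomorphism between clopen subsets of $X$ respects $C$ and every $C_j$.

By Lemma 7, the rule $[B]\mapsto\alpha^{B\cap C}$, with $\alpha^\emptyset=0$, defines a homomorphism
$$\theta:K(X)\to\mathbb A .$$
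It is surjective by (V), since $\varepsilon=(\infty,\infty,\alpha)+(\infty,\infty,-\alpha)$.

For injectivity, note that $[X]=0$ and $-[B]=[X\setminus B]$. So every element of $K(X)$ has the form $[B]$ with $B\subseteq X$ clopen.

Put $U=B\cap C$. The sets $B$ and $\rho^{-1}U$ differ by clopen subsets of finitely many blocks. These have class zero by Lemma 1, because $D_{j,q,l}$ converges to $q$ as $l\to\infty$. Hence $[B]=[\rho^{-1}U]$, which is zero if $U$ is empty.

If $U\neq\emptyset$ and $\theta[B]=0$, then $\nu(U)+\varepsilon=\varepsilon$. By (V) and lifting, $\rho^{-1}U\sqcup X\cong X$, so $[B]=0$. This proves Theorem C. ∎

### Proof of Corollary D

**(1)** Take $\Sigma_X$ with $K(X)=\mathbb Z^d$, and apply Theorem B.

**(2)** Take $\Sigma_X$ with $K(X)=\mathbb Z/2$. Its mapping class group is CB. By the proof of Proposition 4, the anchors $x_1,x_2$ are exactly the ends having no neighbourhood with type in $\langle X\rangle$. So neither $A_i$ contains a clopen copy of $E$, and $E$ is not self-similar.

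Telescoping [MR, Definition 3.3] requires ends $y_1,y_2$ with disjoint neighbourhoods $V_1,V_2$ such that, for all smaller neighbourhoods $W_i$, there are homeomorphisms with
$$f_i(W_i)\supseteq\Sigma\setminus V_{3-i},\qquad h_i(W_i)=V_i,\qquad h_i(V_{3-i})=V_{3-i}.$$
We identify these neighbourhoods with their clopen sets of ends. If $y_1$ were not an anchor, the maps $f_1$ would force $V_2$ to contain both anchors. The maps $f_2$ would then force every $W_2$ to contain both, which is impossible. By symmetry, $y_1$ and $y_2$ are the two anchors.

Now $h_1$ maps $E\setminus(W_1\cup V_2)$ onto $E\setminus(V_1\cup V_2)$, so $[V_1\setminus W_1]=0$ in $K(X)$. Every type in $\langle X\rangle$ occurs as some $V_1\setminus W_1$. Hence $K(X)=0$, a contradiction.

**(3)** Take $X$ with $K(X)=\mathbb Q$. Let $\Sigma$ have genus one, and let $E$ be the one-point compactification of $X\times\mathbb N$, with added point $x$. The one-part partition is anchored at $x$, and $\mathcal I_x=\langle X\rangle$. Since $K(X)\ne0$, the end $x$ is solitary. It is therefore the unique maximal end.

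Write $\Sigma$ as the union of a compact genus one subsurface and two planar pieces $P,U$, with end spaces homeomorphic to $X$ and $E$ respectively. By Lemma 1, some homeomorphism of $\Sigma$ carries $P$ into any given neighbourhood of $x$. The same holds for $U$, since every nonempty finite union of copies of $X$ is homeomorphic to $X$.

Thus $\operatorname{Map}(P)$ and $\operatorname{Map}(U)$ can each be conjugated into any identity neighbourhood. The open subgroup $\operatorname{Map}(P)\operatorname{Map}(U)$ is therefore CB, so $G$ is locally CB. Condition (c) fails, so $G$ is not CB generated. ∎

**Remark.** The proof of [JM, Theorem 1.5] uses [MR, Observation 6.9], quoted as [JM, Lemma 6.1]. That statement says that the pointwise stabilizer of a finite-type subsurface, together with finitely many Dehn twists, generates a group containing all finitely supported classes. It fails for the surface in (3). The pushes in equation (2) are compactly supported, and the argument of Section 3 shows that no subgroup finitely generated over $H$ contains them all. Steps 3 and 4 of Section 4 replace this statement.
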